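\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oN}{\overline{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\A}[1]{\textnormal{\textbf{[#1]}}}

\title{Quasi-likelihood analysis for marked Hawkes processes with general kernels and the critical decay exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

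\begin{document}
\maketitle

\begin{abstract}
We carry out the quasi-likelihood analysis of multivariate marked Hawkes processes that have no Markovian representation. The model allows non-linear links, inhibition, unbounded marks acting on the intensity, and a stationary ergodic covariate. For integrable kernels with arbitrarily heavy tails, we prove a polynomial type large deviation inequality and bound all the moments of the normalized quasi-likelihood and quasi-Bayesian estimators. These moments converge to Gaussian ones if the kernel is $o(t^{-3/2})$, and with no tail condition if the model is contractive. We then show that the exponent $3/2$ is optimal in this class, and that some tail condition is needed even without a covariate. The analysis rests on a necessary and sufficient condition for the large deviation inequality, valid for general marked point processes, which involves no rate in the ergodic theorem.
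\end{abstract}

\section{Introduction}

We consider a marked point process $\oN=(\oN^\alpha)_{\alpha=1,\dots,d}$ on $\R_+\times\X$, observed up to time $T$, with compensator $f^\alpha(t,x,\theta^*)dt\rho(dx)$. The parameter $\theta^*\in\Theta\subset\R^n$ is estimated from the quasi-log likelihood
\begin{equation}\label{lik}
l_T(\theta)=\sum_{\alpha=1}^d\int_{[0,T]\times\X}\Big(\log f^\alpha(t,x,\theta)\,\oN^\alpha(dt,dx)-f^\alpha(t,x,\theta)\,dt\rho(dx)\Big).
\end{equation}
The aim of quasi-likelihood analysis (QLA), developed in \cite{Y11} after \cite{IH81,K84}, is a large deviation inequality for $l_T$ strong enough to give
\begin{equation}\label{goal}
\E\big[\Phi\big(\sqrt T(\theta_T-\theta^*)\big)\big]\to\E\big[\Phi(\Gamma^{-1/2}\xi)\big]
\end{equation}
for every continuous $\Phi$ of polynomial growth. Here $\theta_T$ is the quasi-maximum likelihood estimator (QMLE) or a quasi-Bayesian estimator (QBE), $\Gamma$ is the Fisher information, and $\xi$ is standard normal in $\R^n$.

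\smallskip

Clinet \cite{C22}, extending \cite{CY17}, proved (\ref{goal}) under laws of large numbers that hold at a polynomial rate, in every $\mathbb L^p$ and uniformly in $\theta$. These were verified for linear marked Hawkes processes with matrix-exponential kernels, by means of the geometric ergodicity of an associated Markov process. The conclusion of \cite{C22} asks what happens when the kernel, or the marks, are not Markovian. This is the question we address.

\smallskip

The large deviation inequality was later used for sparse estimation in the same Markovian class \cite{G21}. For other kernels, the available results follow \cite{O78} and concern consistency and asymptotic normality. They include \cite{KCD24,P25a} for linear processes with general kernels, \cite{P25b} for Lipschitz links, and \cite{DK26} for signed kernels with compact support. Models in which the marks and the intensity act on each other were constructed in \cite{MP17} and fitted to order books in \cite{W19}. To our knowledge, (\ref{goal}) has not been proved for power-law kernels, even for the unmarked linear process. Moreover, outside the contractive case, the stability theorems of \cite{BM96,K12} require $\int t|h(t)|dt<\infty$ for the kernel $h$, which for a power law means a decay faster than $t^{-2}$.

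\smallskip

We study intensities of the form
\begin{equation}\label{model}
\lambda^\alpha(t,\theta)=\phi_\alpha\Big(\Big(\int_{(0,t)\times\X}h_{\alpha\beta}(t-s,x,W_s,\theta)\,\oN^\beta(ds,dx)\Big)_{\beta=1,\dots,d},X_{t-},W_t,\theta\Big),
\end{equation}
where $X_t$ is the latest mark and $W$ is an observed stationary ergodic covariate. The value $W_s$ at an event time plays the role of an exogenous, non-Markovian component of the mark. Under stability, smoothness and identifiability conditions, we obtain the following.
\begin{enumerate}
\item The large deviation inequality holds, and $\sqrt T(\theta_T-\theta^*)$ is bounded in every $\mathbb L^p$, however heavy the tail of the integrable kernel.
\item The convergence (\ref{goal}) holds if the kernel is $o(t^{-3/2})$. It holds with no tail condition for contractive models, which include subcritical linear processes with independent marks.
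\item Asymptotic normality can fail for a kernel bounded by $t^{-3/2+o(1)}$. It can also fail, for an integrable kernel, when there is no covariate.
\end{enumerate}
Thus the extension of (\ref{goal}) to all integrable kernels is false, and $3/2$ is the critical exponent for the class (\ref{model}).

\smallskip

Our method separates the two tasks that ergodicity performs in \cite{C22}. The large deviation inequality is equivalent to a lower tail bound for the Hellinger process. We obtain this bound without mixing, by showing that informative patterns of points occur often. Ergodicity is then needed only for the information matrix at $\theta^*$, in probability and without a rate. For this we adapt the coupling by growing blocks of Johansson, \"Oberg and Pollicott \cite{JOP12} (see also \cite{H19}), who treated chains on a finite alphabet with variations $o(n^{-1/2})$. Our counterexamples take the idea of reinforcement across scales from the chains of \cite{BK93,H06}, and the idea of nested blocks from \cite{BHS18}. The majority rules of \cite{BK93,BHS18} are not available here, since an intensity is a Lipschitz function of finitely many linear statistics of the past.

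\smallskip

Section 2 contains the general criterion. Section 3 defines the Hawkes model and gives its stability and its law of large numbers. Section 4 states the main result and the counterexamples, and Section 5 lists what remains open. All proofs are in the Appendix.

\section{Quasi-likelihood analysis for marked point processes: a criterion without rates}\label{secQLA}

\subsection*{Notation and assumptions}

We work on a stochastic basis $(\Omega,\F,(\F_t),\Pb)$. The components of $\oN$ do not explode and have no common jumps. We write $N^\alpha_t=\oN^\alpha([0,t]\times\X)$ and $\lambda^\alpha(t,\theta)=\int f^\alpha(t,x,\theta)\rho(dx)$. The set $\Theta$ is bounded, open and convex, and $T\ge1$ throughout. The symbol $O(r^{-\infty})$ means $O(r^{-L})$ for every $L$. The constants $c,C>0$ may change from line to line.

\begin{description}
\item[{\A{B1}}] Each $f^\alpha$ is predictable and of class $C^3$ in $\theta$, and the set $\{f^\alpha=0\}$ does not depend on $\theta$. Each $\lambda^\alpha$ is of class $C^3$ in $\theta$, and its first two derivatives at $\theta^*$ may be taken under the integral sign.
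\item[{\A{B2}}] For all $p\ge1$, all $\alpha$, $0\le i\le3$ and $1\le j\le3$,
\[
\sup_t\E\sup_\theta|\partial^i_\theta\lambda^\alpha(t,\theta)|^p<\infty,\qquad
\sup_t\E\int_\X\sup_\theta|\partial_\theta^j\log f^\alpha(t,x,\theta)|^pf^\alpha(t,x,\theta^*)\rho(dx)<\infty.
\]
\end{description}
We put $\log f^\alpha=0$ where $f^\alpha=0$. The function $l_T$ is Lipschitz, so it extends to $\overline\Theta$. A QMLE $\hat\theta_T$ is a measurable maximizer on $\overline\Theta$. A QBE is $\tilde\theta_T=\int_\Theta\theta e^{l_T}\varpi\,d\theta/\int_\Theta e^{l_T}\varpi\,d\theta$, where the prior $\varpi$ is continuous and bounded away from $0$ and $\infty$. For $u$ in $\mathbb U_T=\{u:\theta_u:=\theta^*+u/\sqrt T\in\Theta\}$, let
\begin{align*}
\Z_T(u)&=\exp\big(l_T(\theta_u)-l_T(\theta^*)\big),\qquad \Delta_T=T^{-1/2}\partial_\theta l_T(\theta^*),\\
H_T(u)&=\frac12\sum_\alpha\int_{[0,T]\times\X}\Big(\sqrt{f^\alpha(t,x,\theta_u)}-\sqrt{f^\alpha(t,x,\theta^*)}\Big)^2dt\rho(dx),\\
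\Gamma_T&=\frac1T\sum_\alpha\int_{[0,T]\times\X}\big(\partial_\theta\log f^\alpha(t,x,\theta^*)\big)^{\otimes2}f^\alpha(t,x,\theta^*)\,dt\rho(dx).
\end{align*}

\subsection*{Asymptotic properties}

For $a>0$ we compare two statements, both understood uniformly in $T$. The second is the polynomial type large deviation inequality.
\begin{description}
\item[$(\mathrm H_a)$] $\Pb[H_T(u)\le|u|^a]=O(|u|^{-\infty})$ for $u\in\mathbb U_T$.
\item[$(\mathrm P_a)$] $\Pb[\Z_T(u)>e^{-|u|^a}\text{ for some }u\in\mathbb U_T\text{ with }|u|\ge r]=O(r^{-\infty})$.
\end{description}

\begin{theorem}\label{thmEquiv}
Assume \A{B1}--\A{B2} and let $0<b<a$. Then $(\mathrm H_a)$ implies $(\mathrm P_b)$, and $(\mathrm P_a)$ implies $(\mathrm H_b)$.
\end{theorem}

\begin{theorem}\label{thmQLA}
Assume \A{B1}--\A{B2} and $(\mathrm H_a)$ for some $a>0$. Let $\theta_T$ be a QMLE or a QBE.
\begin{description}
\item[(i)] $\sup_T\E|\sqrt T(\theta_T-\theta^*)|^p<\infty$ for every $p\ge1$.
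\item[(ii)] $\Gamma_T$ is invertible with probability tending to one, $\Gamma_T^{-1}=O_\Pb(1)$, and
\begin{equation}\label{expansion}
\sqrt T(\theta_T-\theta^*)=\Gamma_T^{-1}\Delta_T+o_\Pb(1).
\end{equation}
\item[(iii)] If $\Gamma_T$ converges in probability to a deterministic matrix $\Gamma$, then $\Gamma>0$, the model is locally asymptotically normal, and (\ref{goal}) holds.
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{thmQLA} covers the models of \cite[Theorem 2.8]{C22}. Conditions \A{A1}--\A{A2} there give \A{B1}--\A{B2}, differentiation under the integral sign being used in that paper too. Its Theorem 2.7 and Remark 2.5 give $(\mathrm P_a)$ for $a<1$ and the convergence of $\Gamma_T$, so Theorem \ref{thmEquiv} applies. The inclusion is strict. For a linear Hawkes process with empty past, $\E\lambda(t)$ stays below its limit by at least $c\int_t^\infty h$. This may decay more slowly than every power, in which case the rate condition \A{A3} of \cite{C22} fails, while Theorem \ref{thmMain} below still gives (\ref{goal}).
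\end{remark}

\section{Marked Hawkes processes with general kernels}\label{secHawkes}

This section concerns the true law only, so $\theta$ is omitted. Its main result is Theorem \ref{thmLLN}.

\subsection*{Model definition and stability}

The space $\X$ is standard Borel. The covariate is $W_t=\tau_tW_0$, where $(\tau_t)$ is a measurable, measure-preserving and ergodic flow on a standard Borel probability space $(\mathbb W,\pi)$, and $W_0\sim\pi$. We say that there is \emph{no covariate} when $\mathbb W$ is a single point. The filtration is generated by $(W_0,X_0)$ and the points. The jump times are $0<T_1<T_2<\cdots$, and $X_t$ is the last mark up to time $t$, with $X_t=X_0$ before $T_1$. The intensities are given by (\ref{model}). A point of type $\alpha$ at time $t$ receives a mark with law $Q_\alpha(X_{t-},\cdot)$, for a Markov kernel $Q_\alpha$.

The kernels $h_{\alpha\beta}$ may take either sign. If they are all non-negative, the conditions on $\phi_\alpha(u,x,w)$ are required only for $u\in\R_+^d$. We call \emph{envelope} a bounded, non-increasing, integrable function from $\R_+$ to $\R_+$.

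\begin{description}
\item[{\A{E}}] $|h_{\alpha\beta}(s,x,w)|\le k_{\alpha\beta}(s)g_{\alpha\beta}(x)$, where the $k_{\alpha\beta}$ are probability densities dominated by an envelope $\bar k$.
\item[{\A{L1}}] $\phi_\alpha$ is Lipschitz in $u$, uniformly in $(x,w)$. There are $\underline\nu>0$, $a_{\alpha\beta}\ge0$ and functions $\nu_\alpha$ such that
\[
\underline\nu\le\nu_\alpha(x)\le\phi_\alpha(u,x,w)\le\nu_\alpha(x)+C+\sum_\beta a_{\alpha\beta}|u_\beta|.
\]
\item[{\A{L2}}] There are a function $V:\X\to[1,\infty)$ and an integer $\sm\ge1$ such that $\nu_\alpha+g_{\alpha\beta}\le CV^\sm$ and, for each integer $p\ge1$, $\E V(X_0)^p<\infty$ and
\[
Q_\alpha V^p\le V^p+C_pV^{p-1},\qquad\sum_\alpha\nu_\alpha\,(Q_\alpha V^p-V^p)\le-c_pV^p+C_p,\qquad c_p>0.
\]
\item[{\A{L3}}] There are $\kappa\in(0,\infty)^d$ and $r_0<1$ such that $e_\beta=\sum_\alpha\kappa_\alpha a_{\alpha\beta}g_{\alpha\beta}$ satisfies, for all $p\ge1$ and $\eps>0$,
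\[
Q_\beta e_\beta\le r_0\kappa_\beta,\qquad Q_\beta e_\beta^p\le C_p,\qquad\nu_\beta\,Q_\beta e_\beta^p\le\eps V+C_{p,\eps}.
\]
\item[{\A{ND}}] Let $\overline Q=d^{-1}\sum_\alpha Q_\alpha$. There is a probability $\sigma$, carried by a set $\{V\le K_0\}$, such that for every $K$ one can find $J$ and $c>0$ with $\sum_{j=1}^J\overline Q^j(x,\cdot)\ge c\,\sigma$ whenever $V(x)\le K$.
\end{description}
We call these five conditions the \emph{standing assumptions}. We write $\Pb_w$ for the law of the process when $W_0=w$ and $X_0\sim\sigma$.

Conditions \A{L1}--\A{L3} are modelled on those of \cite{C22}, with the same subcriticality inequality. We use polynomial moments and a drift for the powers of $V$ where that paper uses exponential moments, so the two sets of conditions are not formally comparable. Given subcriticality, ours cover the following cases.
\begin{itemize}
\item Independent marks for which $\nu_\alpha$ and $g_{\alpha\beta}$ have all moments.
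\item Finite mark spaces on which $\overline Q$ has a single recurrent class, with $V=1$.
\item The queue-reactive example of \cite{C22} with bounded $g_{\alpha\beta}$. There $X$ is the queue size, cancellations occur at a rate linear in $X$ and do not excite, $V(x)=1+x$ and $\sigma=\delta_0$.
\end{itemize}
For bounded links one may take $a_{\alpha\beta}=0$, and \A{L3} is then void.

\begin{lemma}\label{lemStab}
Under the standing assumptions the process does not explode. The variables $V(X_t)$, $\lambda^\alpha(t)$ and $\sum_{t<T_i\le t+1}V(X_{T_i})^\sm$ are bounded in every $\mathbb L^p$, uniformly in $t$. For some $C$,
\begin{equation}\label{LD}
\Pb\Big[\int_0^TV(X_t)dt+\sum_{T_i\le T}V(X_{T_i})^\sm>CT\Big]=O(T^{-\infty}).
\end{equation}
The same holds under $\Pb_w$, uniformly in $w$.
\end{lemma}

\subsection*{The law of large numbers}

We need one of the following two conditions.
\begin{description}
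\item[{\A{T}}] (Tail.) $\displaystyle\liminf_{L\to\infty}\frac1{\log L}\int_0^L\Big(\int_t^\infty\bar k(s)ds\Big)^2dt=0$.
\item[{\A{C}}] (Contraction.) Neither $Q_\alpha(x,\cdot)$ nor $\phi_\alpha$ depends on $x$, and $\phi_\alpha$ is $a_{\alpha\beta}$-Lipschitz in $u_\beta$, with the constants of \A{L1} and \A{L3}.
\end{description}
Condition \A{T} holds whenever $\bar k(t)=o(t^{-3/2})$. It does not restrict the Lipschitz constant of the link or the feedback through the marks. Condition \A{C} is the classical setting of \cite{BM96}, and it does not restrict the tail.

The \emph{copy restarted at time $t$} is the process $\oN'$ that has the same dynamics and the same covariate, no point up to time $t$, and an initial mark $X'_t\sim\sigma$ independent of $\F_t$. We say that the two processes \emph{$\ell$-agree at time $s$} if $X_s=X'_s$ and they have the same marked points in $(s-\ell,s]$.

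\begin{proposition}\label{propCoupling}
Assume the standing assumptions and either \A{T} or \A{C}. For all $\eps,\ell>0$ there is $S$ with the following property. For every $t$, the conditional laws given $\F_t$ of $\oN$ and of the copy restarted at $t$ can be coupled so that
\[
\int_t^{t+S}\Pb[\text{the processes do not $\ell$-agree at time }s]\,ds\le\eps S.
\]
\end{proposition}

\begin{theorem}\label{thmLLN}
Assume the standing assumptions and either \A{T} or \A{C}. Let
\[
U_t=\sum_\beta\int_{(0,t)\times\X}h^\circ_\beta(t-s,x,W_s)\,\oN^\beta(ds,dx),
\]
where $h^\circ_\beta$ is vector valued and $|h_\beta^\circ(s,x,w)|\le\bar h(s)V(x)^\sm$ for an envelope $\bar h$. Let $\Psi(u,x,w)$ be measurable and $C^1$ in $u$, with $|\Psi|+|\partial_u\Psi|$ bounded by a polynomial in $|u|$ and $V(x)$. Then $T^{-1}\int_0^T\Psi(U_t,X_t,W_t)dt$ converges in every $\mathbb L^p$ to a constant, which does not depend on the law of $X_0$.
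\end{theorem}

Note that no tail condition is imposed on $\bar h$.

\section{Quasi-likelihood analysis for marked Hawkes processes}\label{secMain}

We restore the parameter and assume that $Q_\alpha(x,dy,\theta)=p_\alpha(x,y,\theta)\rho(dy)$, so that $f^\alpha(t,y,\theta)=\lambda^\alpha(t,\theta)p_\alpha(X_{t-},y,\theta)$. The conditions of Section \ref{secHawkes} are imposed at $\theta^*$ only.

\begin{description}
\item[{\A{AH1}}] The functions $h_{\alpha\beta}$, $\phi_\alpha$ and $p_\alpha$ are $C^3$ in $(u,\theta)$ and extend continuously to $\theta\in\overline\Theta$. We have $\phi_\alpha\ge\underline\nu$, and $\{p_\alpha=0\}$ does not depend on $\theta$. There is an envelope $\bar h$ such that, after enlarging $\sm$ if necessary, for $0\le i\le3$ and $1\le j\le3$,
\begin{gather*}
|\partial^i_\theta h_{\alpha\beta}|\le\bar h(s)V(x)^\sm,\qquad|\partial^i_{(u,\theta)}\phi_\alpha|\le C(V(x)+|u|)^\sm,\\
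|\partial^j_\theta\log p_\alpha|\le C(V(x)+V(y))^\sm,\qquad\int_\X V(y)^{2\sm}\sup_\theta p_\alpha(x,y,\theta)\rho(dy)<\infty.
\end{gather*}
\item[{\A{AH2}}] There are $L_0,c_0>0$ such that $\Pb_w[\cD_{L_0}(\theta)\ge c_0|\theta-\theta^*|^2]\ge c_0$ for all $w$ and $\theta$, where
\[
\cD_L(\theta)=\sum_\alpha\int_0^L\Big\{\big(\lambda^\alpha(t,\theta)-\lambda^\alpha(t,\theta^*)\big)^2+\big\|\sqrt{p_\alpha(X_t,\cdot,\theta)}-\sqrt{p_\alpha(X_t,\cdot,\theta^*)}\big\|^2_{\mathbb L^2(\rho)}\Big\}dt.
\]
\end{description}

Condition \A{AH2} involves a finite horizon and no stationary law. Without a covariate, it follows from ordinary identifiability.

\begin{lemma}\label{lemIdent}
Assume the standing assumptions and \A{AH1}, with no covariate. For the process with $X_0\sim\sigma$, suppose that no $\theta\in\overline\Theta\setminus\{\theta^*\}$ satisfies $f(\cdot,\theta)=f(\cdot,\theta^*)$, and that no $v\ne0$ satisfies $v^\top\partial_\theta f(\cdot,\theta^*)=0$, the equalities being understood $\Pb\otimes dt\otimes\rho$-almost everywhere. Then \A{AH2} holds.
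\end{lemma}

We can now state the main result.

\begin{theorem}\label{thmMain}
Assume the standing assumptions and \A{AH1}--\A{AH2}. Let $\theta_T$ be a QMLE or a QBE.
\begin{description}
\item[(i)] The inequality $(\mathrm P_a)$ holds for every $a<2$, the variables $\sqrt T(\theta_T-\theta^*)$ are bounded in every $\mathbb L^p$, and (\ref{expansion}) holds.
\item[(ii)] If moreover \A{T} or \A{C} holds, then $\Gamma_T$ converges to a deterministic matrix $\Gamma>0$, the model is locally asymptotically normal, and
\[
\E\big[\Phi\big(\sqrt T(\theta_T-\theta^*)\big)\big]\to\E\big[\Phi(\Gamma^{-1/2}\xi)\big]
\]
for every continuous $\Phi$ of polynomial growth.
\end{description}
\end{theorem}

For example, take kernels proportional to $(c+s)^{-\gamma}$, with $c$ and $\gamma-1$ unknown and ranging over compact subsets of $(0,\infty)$. Part (ii) covers every true exponent $\gamma^*>1$ in the contractive case, and every $\gamma^*>3/2$ in general, in particular for queue-reactive models. Our last theorem shows that the extra hypothesis in (ii) cannot be removed, and that $3/2$ cannot be lowered.

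\begin{theorem}\label{thmSharp}
There are two models satisfying the standing assumptions and \A{AH1}--\A{AH2}, with $d=2$, non-negative kernels and intensities in $[1/4,3/4]$, in which neither $\sqrt T(\hat\theta_T-\theta^*)$ nor $\sqrt T(\tilde\theta_T-\theta^*)$ converges in distribution to a Gaussian law.
\begin{description}
\item[(a)] In the first, \A{E} holds with $\bar k(t)=t^{-3/2+o(1)}$.
\item[(b)] In the second, there is no covariate, and the kernel is itself an envelope.
\end{description}
\end{theorem}

\section{Conclusion}

The QLA of marked Hawkes processes requires neither a Markovian representation nor a rate in the ergodic theorem. The moment bounds hold whatever the tail of the kernel. The Gaussian limit holds for kernels that are $o(t^{-3/2})$, and it may fail for kernels that are $O(t^{-\gamma})$ for every $\gamma<3/2$.

Several points are not settled here. We do not decide the case $\bar k(t)\asymp t^{-3/2}$. The example attaining the exponent $3/2$ uses a covariate, and the example without a covariate has a much heavier tail. Both use non-linear links. We therefore do not know the optimal exponent within the subclass without covariate, or within the linear subclass with feedback through the marks. Finally, our links are smooth and bounded below, which excludes the positive part function.

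\section{Appendix: Proofs and Technical Results}

\subsection{Proofs of Section \ref{secQLA}}

We drop the sums over $\alpha$, write $f=f(\cdot,\theta^*)$, and let $\tilde M$ be the compensated measure. Double integrals are taken with respect to $dt\rho(dx)$. We use two standard facts about a predictable function $G$. First, if $\iint e^Gf<\infty$, then $\exp(\int G\,d\oN-\iint(e^G-1)f)$ is a non-negative local martingale, so its mean is at most one. Second, for $p\ge2$ (see \cite{N75}, and also \cite[Lemma 6.1]{C22}),
\begin{equation}\label{kunita}
\E\Big[\sup_{s\le r\le t}\Big|\int_{(s,r]\times\X}G\,d\tilde M\Big|^p\,\Big|\,\F_s\Big]\le C_p\E\Big[\Big(\int_s^t\!\!\int G^2f\Big)^{p/2}+\int_s^t\!\!\int|G|^pf\,\Big|\,\F_s\Big].
\end{equation}

\begin{lemma}\label{lemMom}
\textnormal{(a)} Suppose that $\E\lambda(t)^p$ and $\E\int|G|^pf\,d\rho$ are bounded in $t$ for each $p\ge1$. Then, over any time interval of length $T\ge1$, $\|\int G\,d\tilde M\|_p\le C_p\sqrt T$ and $\|\int|G|\,d\oN\|_p\le C_pT$.

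\textnormal{(b)} Let $S>0$ and $p\ge2$. If $D_t$ is $\F_{t+S}$-measurable and $\sup_t\|D_t\|_p\le1$, then
\[
\Big\|\int_0^T(D_t-\E[D_t|\F_t])dt\Big\|_p\le C_{p,S}\sqrt T.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $(\int|G|f\,d\rho)^p\le\lambda^{p-1/2}(\int|G|^{2p}f\,d\rho)^{1/2}$. Thus $\int|G|f\,d\rho$, and likewise $\int G^2f\,d\rho$, is bounded in every $\mathbb L^p$, and (a) follows from (\ref{kunita}). In (b), the integrand is a martingale difference sequence along each progression $s+S\mathbb N$. Apply Burkholder's inequality and integrate over $s\in[0,S)$.
\end{proof}

By \A{B1},
\[
\Delta_T=T^{-1/2}\int\partial_\theta\log f\,d\tilde M,\qquad-T^{-1}\partial_\theta^2l_T(\theta^*)=\Gamma_T-T^{-1}\int\partial^2_\theta\log f\,d\tilde M.
\]
By \A{B2} and Lemma \ref{lemMom}, the variable $\Xi_T=1+|\Delta_T|+T^{-1}\sup_\theta(|\partial_\theta^2l_T|+|\partial_\theta^3l_T|)$ is bounded in every $\mathbb L^p$. Taylor's formula gives
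\begin{gather}
|\partial_u\log\Z_T(u)|\le\Xi_T(1+|u|),\label{grad}\\
\log\Z_T(u)=u^\top\Delta_T-\tfrac12u^\top\Gamma_Tu+o_\Pb(1)\quad\text{uniformly on bounded sets.}\label{LAQ}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thmEquiv}]
Let $\ell=\log f(\cdot,\theta_u)-\log f$. The choice $G=\ell/2$ gives $\E[\Z_T(u)^{1/2}e^{H_T(u)}]\le1$. Under $(\mathrm H_a)$, therefore,
\[
\Pb[\Z_T(u)\ge e^{-|u|^a}]\le\Pb[H_T(u)\le|u|^a]+e^{-|u|^a/2}=O(|u|^{-\infty}).
\]
The shell $\{u\in\mathbb U_T:j\le|u|<j+1\}$ contains a $j^{-2}$-net with $O(j^{3n})$ points. Outside an event of probability $O(j^{-\infty})$, we have $\Xi_T\le j$ and $\log\Z_T\le-j^a$ on this net. Then (\ref{grad}) gives $\log\Z_T\le-j^a+3\le-(j+1)^b$ on the whole shell, for large $j$. Summing over $j$ proves $(\mathrm P_b)$.

Conversely, let $|u|\ge1$ and $M=|u|^\eps$, with $0<\eps<\min(a-b,a/2)$. By \A{B2}, the expected number of points of $\oN$ up to time $T$ at which $\ell<-M$ is at most
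\[
C_pT|\theta_u-\theta^*|^pM^{-p}\le C_p|u|^2M^{-p},\qquad p\ge2.
\]
Take $G=-M^{-1}\ell\,\one_{\{\ell\ge-M\}}$. With probability at least $1-e^{-M}$ we have $\int G\,d\oN\le M+\iint(e^G-1)f$. Hence, outside an event of probability $O(|u|^{-\infty})$,
\[
-\log\Z_T(u)\le M^2+\iint\big[M(e^G-1)+e^\ell-1\big]f\le M^2+CMH_T(u).
\]
Indeed, the bracket is at most $CM(e^{\ell/2}-1)^2$, as one checks separately for $\ell<-1$, $|\ell|\le1$ and $\ell>1$. If $H_T(u)\le|u|^b$ and $|u|$ is large, the right-hand side is less than $|u|^a$. So $(\mathrm P_a)$ implies $(\mathrm H_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQLA}]
Fix $b<a$ and let $\Omega_r$ be the complement of the event in $(\mathrm P_b)$. Write $\hat u$ and $\tilde u$ for the two normalized errors.

(i) On $\Omega_r$ we have $|\hat u|\le r$, because $\Z_T(\hat u)\ge1$. By (\ref{grad}), $\Z_T\ge e^{-2}$ on the ball of radius $c/\Xi_T$, so that $\int\Z_T\ge c\,\Xi_T^{-n}$. On $\Omega_r\cap\{\Xi_T\le r\}$ we thus have
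\begin{equation}\label{tailpost}
\Big(\int_{\mathbb U_T}\Z_T\Big)^{-1}\int_{\mathbb U_T\cap\{|u|\ge r\}}|u|\,\Z_T(u)du\le Cr^n\int_{|u|\ge r}|u|e^{-|u|^b}du.
\end{equation}
The right-hand side tends to zero as $r\to\infty$. Hence $|\tilde u|\le r+C$ on this event, whose complement has probability $O(r^{-\infty})$.

(ii) Add (\ref{LAQ}) at $u$ and at $-u$, with $|u|=r$. On $\Omega_r$, the smallest eigenvalue of $\Gamma_T$ is then at least $2r^{b-2}-o_\Pb(1)$. This proves the claims on $\Gamma_T^{-1}$. The quadratic in (\ref{LAQ}) is maximal at $u_T=\Gamma_T^{-1}\Delta_T$, and both $u_T$ and $\hat u$ are $O_\Pb(1)$. Comparing $\log\Z_T$ at these two points gives $(\hat u-u_T)^\top\Gamma_T(\hat u-u_T)=o_\Pb(1)$. For the QBE, (\ref{tailpost}) lets us restrict both integrals to a large ball. On that ball we use (\ref{LAQ}) and the continuity of $\varpi$. Letting the radius grow shows that $\tilde u$ is within $o_\Pb(1)$ of the mean of $\mathcal N(u_T,\Gamma_T^{-1})$.

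(iii) By (ii), $\Gamma>0$. The martingale defining $\Delta_T$ has terminal bracket $\Gamma_T$, and it satisfies Lyapunov's condition $T^{-2}\E\iint|\partial_\theta\log f|^4f\to0$. So $\Delta_T$ converges in law to $\mathcal N(0,\Gamma)$ by the martingale central limit theorem \cite[Chapter VIII]{JS03}. We conclude with (\ref{LAQ}), (ii), and the uniform integrability given by (i).
\end{proof}

\subsection{Proofs of Section \ref{secHawkes}}

We write $V_t=V(X_t)$ and extend all processes by zero to negative times.

\begin{proof}[Proof of Lemma \ref{lemStab}]
\textbf{Step 1: a pathwise bound.} Put
\[
\cE^\alpha_t=\sum_\beta a_{\alpha\beta}\int_{(0,t)\times\X}k_{\alpha\beta}(t-s)g_{\alpha\beta}(x)\oN^\beta(ds,dx),\qquad\cE=\sum_\alpha\kappa_\alpha\cE^\alpha,
\]
so that $0\le\lambda^\alpha-\nu_\alpha\le C+\cE^\alpha$. Fix $r\in(r_0,1)$. Let $\mu$ be the convolution, over all pairs $(\alpha,\beta)$, of the finite measures $\sum_{i\ge0}r^ik_{\alpha\beta}^{*i}$. Then $\mu\ge\delta_0$ and $\mu*k_{\alpha\beta}\le\mu/r$. Set $\omega=\mu*\bar k$ and
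\[
Y_t=\sum_\beta\int_{(0,t)\times\X}\omega(t-s)e_\beta(x)\oN^\beta(ds,dx).
\]
By construction, $\cE\le Y$ and $\omega*\cE\le Y/r$.

Let $M$ be the compensated version of $\sum_\beta\int e_\beta\,d\oN^\beta$. By \A{L3}, the compensator has density at most $\eps V_t+C_\eps+r_0\cE_t$. Before explosion, therefore,
\[
(1-r_0/r)Y_t\le|(\omega*dM)_t|+\eps(\omega*V)_t+C_\eps.
\]
Let $\zeta_t$ be the oscillation of $M$ on $[t-2,t]$. On each unit interval, the monotone function $\bar k$ is a mixture of indicators of intervals. Hence $|(\bar k*dM)_t|\le\sum_{i\ge0}\bar k(i)\zeta_{t-i}$. We obtain a finite measure $\mu'$ on $\R_+$, independent of $\eps$, such that
\begin{equation}\label{pathwise}
\cE\le C_\eps+\mu'*(\zeta+\eps V).
\end{equation}

\textbf{Step 2: moments.} Let $p\ge2$ be an integer. By \A{L3}, $\sum_\beta\lambda^\beta Q_\beta e_\beta^q\le C_q(V+\cE)$ for every $q\ge1$. So (\ref{kunita}) gives
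\begin{equation}\label{zeta}
\E[\zeta_{t+2}^p|\F_t]\le C\,\E\Big[\int_t^{t+2}(V_s+\cE_s)^{p/2}ds\,\Big|\,\F_t\Big],
\end{equation}
and the same holds after stopping. By \A{L2} and Young's inequality, the compensator of $V_t^p$ has density
\begin{equation}\label{drift}
\sum_\alpha\lambda^\alpha(Q_\alpha V^p-V^p)\le-c_pV^p+C+C(1+\cE)V^{p-1}\le-cV^p+C(1+\cE^p).
\end{equation}
Let $A_j=\sup_t\|V_t\one_{\{t<T_j\}}\|_p$ and $B_j=\sup_t\|\cE_t\one_{\{t<T_j\}}\|_p$. These are finite, because $Q_\alpha V^q\le C_qV^q$ gives all moments to the first $j$ marks. Applying (\ref{drift}) to $e^{ct}V_t^p$ stopped at $T_j$ gives $A_j\le C(1+B_j)$. From (\ref{pathwise}) and (\ref{zeta}),
\[
B_j\le C_\eps+C(A_j+B_j)^{1/2}+C\eps A_j.
\]
For small $\eps$, these two inequalities bound $A_j$ and $B_j$ independently of $j$. Since $p$ is arbitrary, $\E N^\alpha_{t\wedge T_j}\le Ct$. So there is no explosion, and $V_t$, $\cE_t$, $\zeta_t$ and $\lambda^\alpha(t)$ are bounded in every $\mathbb L^p$. Lemma \ref{lemMom}(a) bounds the sums over unit intervals.

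\textbf{Step 3: proof of (\ref{LD}).} Take $p=2\sm$ and $I=\int_0^T(V^p+\cE^p)$. Below, $\mathcal R$ denotes any variable with $\|\mathcal R\|_q=O(\sqrt T)$ for all $q$. We have
\begin{gather*}
\int_0^TV^p\le CT+C\int_0^T\cE^p+\mathcal R,\qquad\int_0^T\cE^p\le C_\eps T+C\int_0^T\zeta^p+C\eps^p\int_0^TV^p,\\
\int_0^T\zeta^p\le C\int_0^T(V+\cE)^{p/2}+\mathcal R\le C\sqrt{TI}+\mathcal R.
\end{gather*}
The first bound follows from (\ref{drift}) and Lemma \ref{lemMom}(a), the second from (\ref{pathwise}), and the third from (\ref{zeta}) and Lemma \ref{lemMom}(b). For small $\eps$ they give $I\le CT+\mathcal R$. Compensating the sum gives $\sum_{T_i\le T}V_{T_i}^\sm\le CI+\mathcal R$. Finally, $\Pb[\mathcal R>T]=O(T^{-\infty})$. The initial condition entered only through the moments of $V(X_0)$, whence the uniformity in $w$.
\end{proof}

For an envelope $\bar h$, define $R_t^{\bar h}(s)=\sum_{T_i\le t}\bar h(t+s-T_i)V_{T_i}^\sm$. By Lemma \ref{lemStab} and Minkowski's inequality,
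\begin{equation}\label{far}
\sup_t\|R^{\bar h}_t(s)\|_p\le C_p\Big(\bar h(s)+\int_s^\infty\bar h\Big).
\end{equation}
We say that the past at time $t$ is \emph{$K$-moderate} if $V_t+R_t^{\bar k}(0)\le K$. Let $B(M,L)$ be the set of paths on an interval of length $L$ whose marks $x_i$ satisfy $\sum_iV(x_i)^\sm\le M$. Let $\mathbf P_x$ be the reference law under which all intensities equal $\underline\nu$, the marks follow the kernels $Q_\alpha$, and the initial mark is $x$.

\begin{lemma}\label{lemForce}
Suppose that the past at time $t$ is $K$-moderate.

\textnormal{(a)} On $B(M,L)$, the conditional law given $\F_t$ of the path on $(t,t+L]$ has a density with respect to $\mathbf P_{X_t}$ that lies in $[c,1/c]$, where $c=c(K,M,L)>0$.

\textnormal{(b)} For every $\eps>0$ there are $M$ and $c>0$, depending only on $K$ and $\eps$, such that for all measurable $A\subset\X$,
\[
\Pb\big[\text{the path on $(t,t+1]$ lies in }B(M,1),\ X_{t+1}\in A\,\big|\,\F_t\big]\ge c\,(\sigma(A)-\eps).
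\]
\end{lemma}

\begin{proof}
A path in $B(M,L)$ has at most $M$ points, and along it the intensities lie in $[\underline\nu,C(K,M)]$. The density is the product of $\lambda^\alpha/\underline\nu$ over the points, multiplied by $\exp(-\sum_\alpha\int(\lambda^\alpha-\underline\nu))$. This proves (a). By \A{ND}, $\mathbf P_x[X_1\in A]\ge c_K\sigma(A)$ when $V(x)\le K$. Since $Q_\alpha V^\sm\le CV^\sm$, we can choose $M$ such that $\mathbf P_x[B(M,1)^c]\le c_K\eps$ for all these $x$. Now apply (a).
\end{proof}

We recall three facts about the Kullback--Leibler divergence $\mathbf d$ of two laws $P$ and $P'$. First, for point processes with the same mark kernels,
\begin{equation}\label{KL}
\mathbf d=\E\sum_\alpha\int\Big(\lambda^\alpha\log\frac{\lambda^\alpha}{\lambda'^\alpha}-\lambda^\alpha+\lambda'^\alpha\Big)dt\le\E\sum_\alpha\int\frac{(\lambda^\alpha-\lambda'^\alpha)^2}{\lambda'^\alpha}dt,
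\end{equation}
where both intensities are evaluated along the same path. Second, $\int(\sqrt{dP}-\sqrt{dP'})^2\le\mathbf d$. Third, by the inequalities of Pinsker and of Bretagnolle and Huber \cite[Section 2.4]{T09}, a maximal coupling succeeds with probability at least
\begin{equation}\label{overlap}
\max\big(1-\sqrt{\mathbf d/2},\tfrac12e^{-\mathbf d}\big)\ge\exp\big(-2\sqrt{\mathbf d}-\mathbf d\big).
\end{equation}
(Use the first term if $\mathbf d\le1/2$ and the second otherwise.) Our spaces are standard Borel, so the couplings below can be chosen measurably in the past.

\begin{proof}[Proof of Proposition \ref{propCoupling} under \A{T}]
Move the origin of time to $t$, let $\eps<1$, and write $R=R^{\bar k}$. Primes refer to the restarted copy.

\textbf{Step 1: good times.} Choose $K$ such that, at any given time, each past is $K$-moderate with probability at least $1-\eps$. Let $\eta>0$, to be fixed in terms of $\eps$. By (\ref{far}) and \A{T}, there are arbitrarily large integers $L$ such that $\Pb[\int_0^LR_i(s)^2ds>\eta\log L]\le\eps$ for all $i$, and likewise for $R'$. Call an integer $i\ge0$ \emph{good} if both pasts at time $i$ are $K$-moderate and both integrals are at most $\eta\log L$. Under any coupling, $i$ is good with probability at least $1-4\eps$.

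\textbf{Step 2: the coupling.} We generate the two processes block by block. The length of a block is determined at its start. On each block, each process is drawn from its own conditional law given its own past. The marginal laws are therefore correct.

At an integer time that is not good, we run the processes independently for one unit of time. At a good time $i$, we start a \emph{trial}. Apply Lemma \ref{lemForce}(b) with $1/4$ in place of $\eps$. The two resulting sub-probability laws of the mark at time $i+1$ have common mass at least $c/2$. So, with probability at least $c_1=c/2$, we can make both paths on $(i,i+1]$ lie in $B(M,1)$ and end with the same mark. If this fails, the trial ends and we set $D=0$.

Otherwise, let $s_0=1$ and $s_{j+1}=\min(s_j+\lceil\eps s_j\rceil,L)$, until $s_J=L$. Note that $J\le C_\eps\log L$. We use a maximal coupling on each block $(i+s_j,i+s_{j+1}]$ in turn. The trial ends with the first block on which the paths differ, or at time $i+L$. Let $D$ be the last $s_j$ reached without a difference. When a trial ends, the procedure starts again.

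\textbf{Step 3: trials are long on average.} As long as the paths coincide after time $i+1$, so do the marks. The two intensities at time $i+s$ then differ only through the points up to time $i+1$, hence by at most
\[
C\big(R_i(s)+R'_i(s)+M\bar k(s-1)\big).
\]
By (\ref{KL}), the divergence on block $j$ is at most a number $\mathbf d_j$, known at time $i$, and $\sum_j\mathbf d_j\le C(\eta\log L+M^2)$. By (\ref{overlap}) and the Cauchy--Schwarz inequality, all the blocks succeed with probability at least
\[
\exp\Big(-2\Big(J\sum_j\mathbf d_j\Big)^{1/2}-\sum_j\mathbf d_j\Big)\ge L^{-1/2},
\]
provided that $\eta$ is small in terms of $\eps$ and $L$ is large. Thus $D$ has conditional mean at least $c_1\sqrt L$ at the start of each trial.

\textbf{Step 4: counting.} The values of $D$ for the trials started before time $S$ add up to at most $S+L$. So the expected number of these trials is at most $(S+L)/(c_1\sqrt L)$. A trial lasts at most $(1+\eps)D+1$, and the processes $\ell$-agree on $[i+1+\ell,i+D]$. The expected time without $\ell$-agreement in $[0,S]$ is therefore at most
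\[
4\eps(S+1)+\eps(S+L)+\frac{(\ell+2)(S+L)}{c_1\sqrt L}.
\]
This is at most $6\eps S$ if we take $L$ large and then $S$ large. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propCoupling} under \A{C}]
As in \cite{BM96}, construct both processes after time $t$ by thinning the same marked Poisson measures. The functions $\delta_\alpha(s)=\E|\lambda^\alpha-\lambda'^\alpha|(t+s)$ are bounded uniformly in $t$, and
\[
\delta_\alpha(s)\le C\,\E R_t^{\bar k}(s)+\sum_\beta a_{\alpha\beta}\,Q_\beta g_{\alpha\beta}\int_0^sk_{\alpha\beta}(s-r)\delta_\beta(r)dr.
\]
Let $\bar\delta_\alpha=\limsup_{s\to\infty}\sup_t\delta_\alpha(s)$. By (\ref{far}) and \A{L3}, $\sum\kappa_\alpha\bar\delta_\alpha\le r_0\sum\kappa_\alpha\bar\delta_\alpha$, so that $\bar\delta=0$. For any $\ell'\ge\ell$, the two processes thus have the same marked points in $(t+s-\ell',t+s]$ with probability tending to one as $s\to\infty$, uniformly in $t$. This interval contains a point with probability at least $1-e^{-\underline\nu\ell'}$, and then the current marks are equal too. Take $\ell'$ large and then $S$ large.
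\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLLN}]
Write $\Psi_s=\Psi(U_s,X_s,W_s)$, and $\Psi'_s$ for the restarted copy. Both are bounded in every $\mathbb L^p$, so it suffices to prove convergence in $\mathbb L^1$. If the processes $\ell$-agree at time $s$, then $|U_s-U'_s|\le R^{\bar h}_{s-\ell}(\ell)+R'^{\bar h}_{s-\ell}(\ell)$. By (\ref{far}), this bound is small in $\mathbb L^2$ when $\ell$ is large. Given $\eps>0$, Proposition \ref{propCoupling} and the Cauchy--Schwarz inequality therefore provide $S$ such that $\E\int_t^{t+S}|\Psi_s-\Psi'_s|ds\le\eps S$ for all $t$.

Put $A_t=S^{-1}\int_t^{t+S}\Psi_sds$ and $a_S(w)=\E_wA_0$. Then $\|\E[A_t|\F_t]-a_S(W_t)\|_1\le\eps$. The averages of $\Psi_t$ and of $A_t$ over $[0,T]$ differ by $O(S/T)$ in $\mathbb L^1$. Lemma \ref{lemMom}(b) and the ergodic theorem for $W$ now give
\[
\limsup_{T\to\infty}\Big\|\frac1T\int_0^T\Psi_t\,dt-\int a_S\,d\pi\Big\|_1\le\eps.
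\]
The constants $\int a_Sd\pi$ do not involve the law of $X_0$. By the last display they form a Cauchy family as $\eps\to0$, and the averages converge to their limit.
\end{proof}

\subsection{Proofs of Section \ref{secMain}}

\begin{proof}[Proof of Lemma \ref{lemIdent}]
If \A{AH2} fails, there are $\theta_j\neq\theta^*$ with $\Pb[\cD_j(\theta_j)\ge|\theta_j-\theta^*|^2/j]<1/j$. Along a subsequence, $\theta_j\to\theta\in\overline\Theta$, the unit vectors $(\theta_j-\theta^*)/|\theta_j-\theta^*|$ converge to some $v$, and almost surely $\cD_L(\theta_j)/|\theta_j-\theta^*|^2\to0$ for every $L$. Apply Fatou's lemma. If $\theta\ne\theta^*$, it gives $f(\cdot,\theta)=f(\cdot,\theta^*)$ almost everywhere. If $\theta=\theta^*$, it gives $v^\top\partial_\theta\lambda^\alpha=0$ and $v^\top\partial_\theta p_\alpha=0$ almost everywhere along the process, hence $v^\top\partial_\theta f=0$. Both cases are excluded.
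\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $U(t,\theta)$ be the array of integrals in (\ref{model}). Its derivatives in $\theta$ of order at most three are bounded by $CR_t^{\bar h}(0)$. So \A{B1}--\A{B2} follow from \A{AH1}, Lemma \ref{lemStab} and (\ref{far}). Moreover,
\[
\Gamma_T=\frac1T\int_0^T\sum_\alpha\Big(\frac{(\partial_\theta\lambda^\alpha)^{\otimes2}}{\lambda^\alpha}(t,\theta^*)+\lambda^\alpha(t,\theta^*)I_\alpha(X_t)\Big)dt,
\]
where $I_\alpha(x)$ is the Fisher information of $p_\alpha(x,\cdot,\theta)$ at $\theta^*$, and $|I_\alpha|\le CV^{2\sm}$. Under \A{T} or \A{C}, Theorem \ref{thmLLN} with $h^\circ=(h,\partial_\theta h)$ shows that $\Gamma_T$ has a deterministic limit. By Theorems \ref{thmEquiv} and \ref{thmQLA}, it remains to prove $(\mathrm H_a)$ for all $a<2$, using neither \A{T} nor \A{C}. Since $|u|\le C\sqrt T$ on $\mathbb U_T$, it is enough to find $c>0$ such that
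\begin{equation}\label{hell}
\sup_{u\in\mathbb U_T}\Pb\big[H_T(u)<c|u|^2\big]=O(T^{-\infty}).
\end{equation}
Fix $\theta=\theta_u$. No constant below depends on $\theta$ or on $w$.

\textbf{Step 1: informative patterns.} Choose $M_0$ such that $\Pb_w[B(M_0,L_0)]\ge1-c_0/2$ for all $w$. For $V(x)\le K_0$, let $\mathcal A_{w,x}$ be the set of paths in $B(M_0,L_0)$ for which $\cD_{L_0}(\theta)\ge c_0|\theta-\theta^*|^2$, when $\cD_{L_0}$ is computed with empty past, initial mark $x$ and $W_0=w$. By \A{AH2} and Lemma \ref{lemForce}(a), $\int\mathbf P_x[\mathcal A_{w,x}]\sigma(dx)\ge2c_1$ for some $c_1>0$. Hence the set
\[
A_w=\{x:V(x)\le K_0,\ \mathbf P_x[\mathcal A_{w,x}]\ge c_1\}
\]
satisfies $\sigma(A_w)\ge c_1$.

Suppose now that a path in $\mathcal A_{w,x}$ follows a non-empty past, whose contribution to $U$ and $\partial_\theta U$ is at most $\eta\le1$ uniformly over $\Theta$. By \A{AH1}, this past changes $\partial_\theta\lambda^\alpha$ by at most $C\eta$, uniformly over $\Theta$. It therefore changes $\lambda^\alpha(t,\theta)-\lambda^\alpha(t,\theta^*)$ by at most $C\eta|\theta-\theta^*|$. Also, the intensities lie in $[\underline\nu,C]$, and
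\[
\int\big(\sqrt{\lambda p}-\sqrt{\lambda'p'}\big)^2d\rho=\big(\sqrt\lambda-\sqrt{\lambda'}\big)^2+\sqrt{\lambda\lambda'}\int\big(\sqrt p-\sqrt{p'}\big)^2d\rho.
\]
So we can fix $\eta$ and $c_2>0$ such that the path contributes at least $c_2|\theta-\theta^*|^2$ to the Hellinger process.

\textbf{Step 2: calm times.} Choose $b_j\uparrow\infty$ with $\int_0^\infty\bar h(s\vee b_j)ds\le2^{-j}$ and $b_1\ge1$. Then $\tilde h=\bar k+\sum_{j\ge1}\bar h(\cdot\vee b_j)$ is an envelope, and $\bar h\le\tilde h/j$ on $[b_j,\infty)$. Call $t$ \emph{calm} if $V_t+R_t^{\tilde h}(0)\le K$. We have $\int_0^TR_t^{\tilde h}(0)dt\le\|\tilde h\|_1\sum_{T_i\le T}V_{T_i}^\sm$. By (\ref{LD}), we can thus fix $K$ such that calm times fill at least half of $[0,T]$, outside an event of probability $O(T^{-\infty})$.

\textbf{Step 3: producing a pattern.} Take $M$ from Lemma \ref{lemForce}(b) with $\eps=c_1/2$. Let $t$ be calm, let $L_1=b_j$, and put $w=W_{t+1+L_1}$, which is $\F_0$-measurable. Consider the following three successive events.
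\begin{itemize}
\item The path on $(t,t+1]$ lies in $B(M,1)$, and $x:=X_{t+1}\in A_w$.
\item There is no point in $(t+1,t+1+L_1]$.
\item The path during the next $L_0$ units of time lies in $\mathcal A_{w,x}$.
\end{itemize}
During the last stage, the earlier points contribute at most $C(K/j+M\bar h(L_1))$ to $U$ and $\partial_\theta U$. Fix $j$ so that this is at most $\eta$. By Lemma \ref{lemForce}, each stage has conditional probability bounded below. Put $S=1+L_1+L_0$, and let $E_t$ be the event that $(t,t+S]$ contributes at least $c_2|\theta-\theta^*|^2$ to the Hellinger process. We have shown that $\Pb[E_t|\F_t]\ge c_3>0$ when $t$ is calm.

\textbf{Step 4: conclusion.} By Step 2 and Lemma \ref{lemMom}(b), $\int_0^{T-S}\one_{E_t}dt\ge c_3T/4$ outside an event of probability $O(T^{-\infty})$. Since $SH_T(u)\ge c_2|\theta-\theta^*|^2\int_0^{T-S}\one_{E_t}dt$, this proves (\ref{hell}).
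\end{proof}

We turn to Theorem \ref{thmSharp}. In both models the types are $+$ and $-$, the intensities lie in $[1/4,3/4]$, and $\lambda^++\lambda^-=1$. Thus $N=N^++N^-$ is a unit Poisson process, and the signs of its points can be drawn in turn with independent uniform variables. We put $\Sigma=N^+-N^-$. In both models, $\lambda^+$ is non-decreasing in the earlier signs and in an external field $y$. Using common Poisson times and common uniform variables, raising the field or an earlier sign can only raise the later signs. We refer to this as \emph{monotonicity}.

\begin{lemma}\label{lemReduce}
Consider an unmarked process as above, with kernels satisfying \A{E} and links satisfying \A{L1} and \A{AH1}. Suppose that, along some sequence $t_j\to\infty$,
\begin{equation}\label{split}
\Pb[\Sigma_{t_j}\ge t_j/10]\to\tfrac12,\qquad\Pb[\Sigma_{t_j}\le-t_j/10]\to\tfrac12.
\end{equation}
Attach independent marks, which do not affect the intensities, with law $\mathcal N(\theta,1)$ for type $+$ and $\mathcal N(0,1)$ for type $-$. Let $X_0=0$, $\Theta=(-1,1)$ and $\theta^*=0$. Then the standing assumptions and \A{AH1}--\A{AH2} hold, and neither estimator is asymptotically Gaussian.
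\end{lemma}

\begin{proof}
Take $\nu_\alpha=1/4$, $a_{\alpha\beta}=0$, $V(x)=1+|x|$, and let $\sigma$ be uniform on $[-1,1]$. The standing assumptions and \A{AH1} are immediate. Condition \A{AH2} holds because $\cD_1(\theta)=2(1-e^{-\theta^2/8})$. Here
\[
\Gamma_T=\frac1T\int_0^T\lambda^+dt=\frac12\Big(1+\frac{\Sigma_T}T\Big)+o_\Pb(1),\qquad\Delta_T=\sqrt{N_T^+/T}\;\xi_T,
\]
where $\xi_T$ is standard normal and independent of $\Gamma_T$. By Theorem \ref{thmMain}(i), $\sqrt T\theta_T=\Gamma_T^{-1/2}\xi_T+o_\Pb(1)$. Along a subsequence of $(t_j)$, $\Gamma_T$ converges in law to some $\Gamma_\infty\in[1/4,3/4]$, which is not constant by (\ref{split}). The corresponding limit of $\sqrt T\theta_T$ is centered, and its fourth moment is $3\E\Gamma_\infty^{-2}>3(\E\Gamma_\infty^{-1})^2$. It is therefore not Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}(a)]
\textbf{Step 1: construction.} Let $m_0=\eps_0=1$ and, for $j\ge1$,
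\[
r_j=16j^2,\quad q_j=2^{j+12}r_j,\quad n_j=2^{j+4}q_j,\quad m_j=2n_jr_jm_{j-1},\quad\delta_j=\frac{2\eps_{j-1}}{n_j},\quad\eps_j=q_j\delta_j.
\]
Thus $\eps_j=2^{-j-3}\eps_{j-1}$. Let $\mathbb W$ be the projective limit of the circles $\R/m_j\Z$, with its Haar measure. The translation flow is ergodic, since it is given by a dense one-parameter subgroup. The times at which the $j$-th coordinate of $W_t$ vanishes cut the line into \emph{$j$-blocks} of length $m_j$. A $j$-block consists of $2n_jr_j$ blocks of level $j-1$. The first $2n_j$ of these form its \emph{head}, and the others form its \emph{body}.

Level $j$ assigns the offset $(i-n_j-\frac12)\delta_j$ to the $i$-th sub-block of the head, $2\eps_{j-1}$ to the first half of the body, and $-2\eps_{j-1}$ to the second half. Let $b(W_t)$ be the sum of the offsets of all levels at time $t$. Let $h(t-s,W_s)=\eps_{j-1}/m_{j-1}$ if $s$ is in the head and $t$ is in the body of the same $j$-block, which happens for at most one $j$. Let $h=0$ otherwise. The intensities are
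\[
\lambda^\pm(t)=\frac12\pm\frac14\tanh\Big(b(W_t)+\int_{(0,t)}h(t-s,W_s)d\Sigma_s\Big).
\]
The kernel is bounded by $1$, and by $\eps_{j-1}/m_{j-1}$ at lags in $(m_{j-1},m_j]$. Since $\log_2m_j=j^2+O(j\log j)$ and $\log_2\eps_j=-j^2/2+O(j)$, condition \A{E} holds with $\bar k(t)=t^{-3/2+o(1)}$.

\textbf{Step 2: a $j$-block detects a field of size $\eps_j$.} Consider a $j$-block contained in $\R_+$. The levels above $j$ add to the argument of $\tanh$ a quantity $y$ that is constant on the block and known at its start. We call $y$ the \emph{field} of the block. The \emph{score} of the block is the increment of $\Sigma$ over it, divided by $m_j$. Its law given the past depends only on $y$, and its second moment is at most $2$. Let $F_j(y)\in[-1/2,1/2]$ be its mean. By monotonicity, $F_j$ is non-decreasing.

The offsets are symmetric about zero, both in the head and in the body. The sub-blocks of the head are independent, and so are those of the body given the head. By induction, changing $y$ to $-y$ reverses the sign of the score in law. In particular, $F_j$ is odd.

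We prove by induction that
\begin{equation}\label{detect}
F_j(\eps_j)\ge\tfrac12\tanh1-\sum_{i\le j}\frac2{r_i}>\frac18.
\end{equation}
The second inequality holds because $\frac12\tanh 1>0.38$ and $\sum_i2/r_i=\pi^2/48<0.21$. The case $j=0$ is clear. For $j\ge1$, let $y=\eps_j=q_j\delta_j$, and let $Y$ be the sum of the scores in the head. Then
\[
\E Y=\sum_{i=1}^{2n_j}F_{j-1}\big((i+q_j-n_j-\tfrac12)\delta_j\big).
\]
Since $F_{j-1}$ is odd, all terms cancel except the last $2q_j$, whose arguments exceed $n_j\delta_j/2=\eps_{j-1}$. Thus $\E Y\ge q_j/4$. As $\operatorname{Var}Y\le4n_j$, Chebyshev's inequality gives $\Pb[Y<3]\le256n_j/q_j^2=1/r_j$. The sub-blocks of the body have field $y+(Y\pm2)\eps_{j-1}$, which is at least $\eps_{j-1}$ when $Y\ge3$. The head occupies a fraction $1/r_j$ of the block. Hence $F_j(\eps_j)\ge F_{j-1}(\eps_{j-1})-2/r_j$, which proves (\ref{detect}).

\textbf{Step 3: proof of (\ref{split}).} Let $t_j=jm_j$. Outside an event of probability at most $\sum_{i>j}1/r_i+2t_j/m_{j+1}=o(1)$, the interval $[0,t_j]$ lies within one half of the body of an $i$-block for every $i>j$. The heads of these blocks precede time zero, so they contain no point. All the $j$-blocks in $[0,t_j]$ then have the same field $\pm2\eps_j\pm2\eps_{j+1}\pm\cdots$, whose modulus is at least $\eps_j$. Each sign of this field has probability tending to $1/2$. There are at least $j-1$ such blocks, and they are independent given $W_0$. The rest of $[0,t_j]$ has length at most $2m_j$. Now (\ref{detect}) and Chebyshev's inequality give (\ref{split}), and Lemma \ref{lemReduce} concludes.
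\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}(b)]
Define
\[
G(u,v)=\frac12\tanh\frac{50u}{1+v^2},\qquad\chi_m(t)=\frac1me^{-t/m}\one_{\{t\le m^2\}},\qquad h_j=\sum_{i=1}^j2^{-i}\chi_{m_i},
\]
where the scales $2\le m_1<m_2<\cdots$ will be chosen in turn. The model is
\[
\lambda^\pm=\tfrac12\big(1\pm G(h_\infty*d\Sigma,\,h_\infty*dN)\big).
\]
The kernel $h_\infty$ is an envelope. The function $G$ is smooth and Lipschitz, with derivatives of polynomial growth. On the convex set $\{v\ge0,\ |u|\le v+1\}$ the argument of $\tanh$ is bounded, so that on this set
\begin{equation}\label{Gder}
\frac c{1+v^2}\le\partial_uG\le\frac C{1+v^2},\qquad|\partial_vG|\le\frac C{1+v^2}.
\end{equation}

For $|y|\le1$ and $0\le b\le2$, let \emph{system $(j,y,b)$} be the process with empty past and intensities
\[
\lambda^\pm=\tfrac12\big(1\pm G(y+h_j*d\Sigma,\ b+h_j*dN)\big).
\]
It regenerates whenever $N$ has a gap longer than the range of $h_j$. Hence the limit $F_j(y,b)=\lim_{t\to\infty}\E[\lambda^+(t)-\lambda^-(t)]$ exists. It is odd and non-decreasing in $y$. With $a_j=(1+2^{-j})/8$, we shall choose the scales so that
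\begin{equation}\label{induct}
F_j(y,b)\ge\min(2^{j+2}y,\,a_j)\qquad\text{for }0\le y\le1,\ 0\le b\le2^{1-j}.
\end{equation}
For $j=0$ we have $F_0(y,b)\ge\frac12\tanh(10y)\ge\min(4y,1/4)$. Assume (\ref{induct}) for $j-1$. Write $m=m_j$ and $\eta=(a_{j-1}-a_j)/4$. In system $(j,y,b)$, with $b\le2^{1-j}$, put
\[
s=\chi_m*d\Sigma,\qquad z=\chi_m*dN,
\]
so that $|s|\le z$. In Steps 1 to 3, constants may depend on $j$ and $m_1,\dots,m_{j-1}$, but not on $m$, $y$ or $b$.

\textbf{Step 1: at zero field, $s$ chooses a sign.} Let $y=0$. We claim that, uniformly in $t_0\ge0$ and $b$, as $m\to\infty$,
\begin{equation}\label{latch}
\Pb\big[s\text{ has constant sign and }|s|\ge a_j+\eta\text{ on }[t_0+m^{5/4},t_0+m^{3/2}]\big]\to1.
\end{equation}
Let $A\ge1$ exceed the range of $h_{j-1}$. Cut $(t_0,\infty)$ at the times $T_i+A$ for which $T_{i+1}>T_i+A$. After the first cut, the pieces of $N$ are independent and identically distributed \emph{cycles}. Their length $\ell\ge1$ and their number of points $\sn$ have all moments. By Poisson tail bounds, with probability tending to one we have $z_t\le2$ and $N_t-N_{t-m^2}\le2m^2$ throughout $[t_0,t_0+m^2]$. We stop at the first cut at which one of these bounds fails.

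Consider a cycle that starts from the values $(s,z)$. Let $Y$ and $\delta$ be the increments of $\Sigma$ and of $s$ over the cycle. Then
\[
\delta=\frac{Y-s\ell}m+O\Big(\frac{(\sn+\ell)^2}{m^2}\Big),
\]
where the error includes the exponentially small effect of truncating $\chi_m$. During the cycle, $s$ and $z$ move by at most $C(\sn+\ell)/m$. Given the Poisson times, the signs thus coincide with those in a cycle of system $(j-1,2^{-j}s,b+2^{-j}z)$, except with probability at most $C\sn(\sn+\ell)/m$. By the renewal-reward theorem for that system, conditionally on the past,
\[
\E\delta=\frac{\E\ell}m\big(F_{j-1}(2^{-j}s,\,b+2^{-j}z)-s\big)+O(m^{-2}),\qquad\E\delta^2\ge\frac c{m^2},\qquad\|\delta\|_p\le\frac{C_p}m.
\]
The lower bound comes from cycles of bounded length with a single point, for which each sign has probability at least $1/4$. By the induction hypothesis, when $|s|\le a_j+3\eta$ the difference $F_{j-1}-s$ has the sign of $s$ and modulus at least $\min(|s|,\eta)$.

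In this range of $s$, put $\psi=s^2+K/m$ with $K\ge1$, and let $\beta=2s\delta+\delta^2$ be the increment of $\psi$. For large $m$,
\[
\E\beta\ge\frac cm\Big(s^2+\frac1m\Big),\qquad\E\beta^2\le\frac C{m^2}\Big(s^2+\frac1m\Big).
\]
We use $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. The event $\beta/\psi<-1/2$ forces $|\delta|\ge m^{-1/2}/2$, so it has probability $O(m^{-\infty})$, and on it $\log\psi$ drops by $O(\log m)$. Therefore
\[
\E\log(1+\beta/\psi)\ge\frac{s^2+1/m}{m\psi}\Big(c-\frac CK\Big)-O(m^{-\infty})\ge\frac{c'}m
\]
for a large fixed $K$. By optional stopping, $|s|$ exceeds $a_j+3\eta$ after an expected number $O(m\log m)$ of cycles, unless we have stopped earlier. So this level is reached before time $t_0+m^{5/4}$ with probability tending to one.

Over the next $m^{3/2}$ cycles, the martingale part of $s$ is uniformly $O_\Pb(m^{-1/4})$ by Doob's inequality, and the oscillations within cycles are uniformly $o_\Pb(1)$. The drift has the sign of $s$ whenever $a_j\le|s|\le a_j+3\eta$. Hence, with probability tending to one, $|s|$ does not cross back from $a_j+3\eta$ to $a_j+\eta$. This proves (\ref{latch}).

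\textbf{Step 2: a variance inequality.} Fix a horizon $R$, and let $S=s_R$ in system $(j,y,b)$, with $0\le y\le1$. We show that, uniformly in $R$,
\begin{equation}\label{var}
\operatorname{Var}_yS\le Cm^{-1/2}\big(1+\partial_y\E_yS\big).
\end{equation}
This is in the spirit of sharp threshold inequalities \cite{R82}. Given a history before time $t$, let $D_t^\pm$ be the change in the conditional mean of $S$ caused by a point of sign $\pm$ at time $t$. The martingale representation theorem reads
\[
\E[S|\F_t]=\E S+\sum_\pm\int_0^tD_r^\pm(dN_r^\pm-\lambda_r^\pm dr),\qquad\operatorname{Var}S=\sum_\pm\E\int_0^R(D_t^\pm)^2\lambda^\pm_tdt.
\]
So it suffices to prove that
\begin{equation}\label{twoD}
|D_t^\pm|\le Cm^{-1/2},\qquad\E\int_0^R|D_t^\pm|dt\le C(1+\partial_y\E_yS).
\end{equation}

For the first bound, run the processes with and without the extra point on the same Poisson times, until a gap of length $A$ has been completed after $t$, or until time $R$. Let $\sn$ be the number of points met, including the extra one, so that $\E\sn\le C$. These points change $S$ by at most $2\sn/m$. Along any common continuation, they affect the intensities only through $\chi_m$, and $\|\chi_m\|_2^2\le1/m$. By (\ref{KL}), the laws $P$ and $P'$ of the two continuations have divergence at most $C\sn^2/m$. The contribution of the continuation to $S$ has second moment at most $2$ under both laws. By the Cauchy--Schwarz inequality, its two means differ by at most $C(\int(\sqrt{dP}-\sqrt{dP'})^2)^{1/2}\le C\sn/\sqrt m$. This proves the first bound.

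For the second bound, let $J_r=D_r^+-D_r^-$, which is non-negative by monotonicity. Let $\Pb'$ be a law that has, after time $t$, other intensities $\lambda'^\pm\in[1/4,3/4]$ with sum one. It is equivalent to $\Pb$ on $\F_R$. Taking its expectation in the martingale representation gives
\begin{equation}\label{perturb}
\E'[S|\F_t]-\E[S|\F_t]=\E'\Big[\int_t^R(\lambda'^+_r-\lambda_r^+)J_r\,dr\,\Big|\,\F_t\Big].
\end{equation}
Put $v_r=b+(h_j*dN)_{r-}$ and $\gamma_r=(1+v_r^2)^{-1}$. Applying (\ref{perturb}) with $t=0$ to a change of field, and using (\ref{Gder}), we get
\begin{equation}\label{russo}
\partial_y\E_yS=\frac12\E\int_0^R\partial_uG\cdot J_r\,dr\ge c\,\E\int_0^R\gamma_rJ_r\,dr.
\end{equation}
Next, an extra point at time $t$ shifts the arguments of $G$ at time $r>t$ by $(\pm h_j(r-t),h_j(r-t))$. Let $\Pb'$ be the resulting law of the other points. By (\ref{Gder}), $|\lambda'^\pm_r-\lambda^\pm_r|\le Ch_j(r-t)\gamma_r$. As the total intensities are equal,
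\[
\frac{d\Pb'}{d\Pb}\le\exp\Big(C\sum_{T_l>t}h_j(T_l-t)\gamma_{T_l}\Big).
\]
This sum is bounded for every path. To see it, fix $i\le j$ and put $x=2^{-i}/m_i\le1$. In the window $(t+km_i,t+(k+1)m_i]$ we have $2^{-i}\chi_{m_i}(\cdot-t)\le xe^{-k}$, and at the $(q+1)$-th point of this window we have $v\ge qx/e$. So the $i$-th term of $h_j$ contributes at most
\[
\sum_{k\ge0}e^{-k}\sum_{q\ge0}\frac x{1+(qx/e)^2}\le10.
\]
Thus $d\Pb'/d\Pb\le C$, and (\ref{perturb}) yields, for almost every $t$,
\[
|D_t^\pm|\le\chi_m(R-t)+C\,\E\Big[\int_t^Rh_j(r-t)\gamma_rJ_r\,dr\,\Big|\,\F_t\Big].
\]
Integrating in $t$ and using (\ref{russo}) proves the second bound in (\ref{twoD}), and hence (\ref{var}).

\textbf{Step 3: closing the induction.} Let $y_0\in[0,1]$ be such that $F_j(y_0,b)<a_j$. As $R\to\infty$, $\E_{y_0}S\to(1-e^{-m})F_j(y_0,b)$. For large $R$, monotonicity therefore gives $\E_yS\le a_j$ for all $y\in[0,y_0]$. On the other hand, (\ref{latch}), the symmetry at zero field and monotonicity give $\Pb_y[S\ge a_j+\eta]\ge1/3$ when $m$ is large. Hence $\operatorname{Var}_yS\ge\eta^2/3$. By (\ref{var}),
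\[
\partial_y\E_yS\ge c\sqrt m-1\ge2^{j+2}\qquad\text{on }[0,y_0],
\]
for $m$ large, independently of $y_0$ and $b$. Since $\E_0S=0$, we obtain $F_j(y_0,b)\ge2^{j+2}y_0$. This proves (\ref{induct}).

\textbf{Step 4: proof of (\ref{split}).} We also choose $m_j$ so large that the probability in (\ref{latch}) is at least $1-1/j$, and that $m_j\ge m_{j-1}^4$ for $j\ge2$. Let $t_j=m_j^{3/2}$. In system $(j,0,0)$ we have $\int_0^{t_j}s_t\,dt=\Sigma_{t_j}+O_\Pb(m_j)$, and the interval $[0,m_j^{5/4}]$ contributes $o_\Pb(t_j)$ to this integral. Since $a_j>1/8$, symmetry and (\ref{latch}) with $t_0=0$ give (\ref{split}) for these systems. Finally, $0\le h_\infty-h_j\le1/m_{j+1}$. The full model can therefore be coupled with system $(j,0,0)$ so that they coincide on $[0,t_j]$, except with probability at most $Ct_j^2/m_{j+1}\le C/m_j$. So (\ref{split}) holds for the full model, and Lemma \ref{lemReduce} concludes.
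\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BHS18} Berger, N., Hoffman, C. and Sidoravicius, V. (2018). Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems} 38.
\bibitem{BK93} Bramson, M. and Kalikow, S. (1993). Nonuniqueness in $g$-functions. \emph{Israel J. Math.} 84.
\bibitem{BM96} Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24.
\bibitem{C22} Clinet, S. (2020). Quasi-likelihood analysis for marked point processes and application to marked Hawkes processes. arXiv:2001.11624.
\bibitem{CY17} Clinet, S. and Yoshida, N. (2017). Statistical inference for ergodic point processes and application to limit order book. \emph{Stochastic Process. Appl.} 127.
\bibitem{DK26} Davis, L. and Kresin, C. (2026). Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.
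\bibitem{G21} Goda, M. (2021). Sparse estimation for generalized exponential marked Hawkes process. arXiv:2107.14004.
\bibitem{H06} Hulse, P. (2006). An example of non-unique $g$-measures. \emph{Ergodic Theory Dynam. Systems} 26.
\bibitem{H19} Hulse, P. (2019). Some comments on `Unique Bernoulli $g$-measures'. arXiv:1912.03244.
\bibitem{IH81} Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\bibitem{JS03} Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{JOP12} Johansson, A., \"Oberg, A. and Pollicott, M. (2012). Unique Bernoulli $g$-measures. \emph{J. Eur. Math. Soc.} 14. arXiv:1004.0650.
\bibitem{K12} Karabash, D. (2012). On stability of Hawkes process. arXiv:1201.1573.
\bibitem{K84} Kutoyants, Yu. A. (1984). \emph{Parameter Estimation for Stochastic Processes}. Heldermann.
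\bibitem{KCD24} Kwan, T.-K. J., Chen, F. and Dunsmuir, W. (2024). Likelihood inference of the non-stationary Hawkes process with non-exponential kernel. arXiv:2408.09710.
\bibitem{MP17} Morariu-Patrichi, M. and Pakkanen, M. S. (2017). Hybrid marked point processes: characterisation, existence and uniqueness. arXiv:1707.06970.
\bibitem{N75} Novikov, A. A. (1975). On discontinuous martingales. \emph{Theory Probab. Appl.} 20.
\bibitem{O78} Ogata, Y. (1978). The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.} 30.
\bibitem{P25a} Potiron, Y. (2025). Parametric inference for Hawkes processes with a general kernel. Working paper, Keio University.
\bibitem{P25b} Potiron, Y. (2025). Parametric inference for nonlinear Hawkes processes. Working paper, Keio University.
\bibitem{R82} Russo, L. (1982). An approximate zero-one law. \emph{Z. Wahrsch. Verw. Gebiete} 61.
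\bibitem{T09} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem{W19} Wu, P., Rambaldi, M., Muzy, J.-F. and Bacry, E. (2019). Queue-reactive Hawkes models for the order flow. Preprint.
\bibitem{Y11} Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. \emph{Ann. Inst. Statist. Math.} 63.
\end{thebibliography}

\end{document}
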